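\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{theo.main}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{examples}{Examples}

\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\dirac}{{\not\!\!D}}
\newcommand{\Pspin}{P_{\rm Spin}}
\newcommand{\PSO}{P_{\rm SO}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Id}{Id}
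\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Small Dirac eigenvalues give almost parallel frames]
{Small Dirac eigenvalues give almost parallel frames:
a short proof of the Ammann--Sprouse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammann and Sprouse proved that a closed spin manifold with bounded
sectional curvature and diameter is a nilmanifold with trivial spin
structure, provided that the connection Laplacian on spinors has $r$ small
eigenvalues. Here $r=1$ for $n\leq 3$ and $r=2^{[n/2]-1}+1$ for $n\geq4$.
We give a short proof. One application of the maximum principle shows that
the low eigenspinors are almost parallel, and a dimension count turns them
into an explicit almost parallel frame. As in the original proof, Ghanaat's
theorem on such frames then identifies the manifold. No smoothing of the
metric, Moser iteration or analysis of stabilizers in $\Spin(n)$ is needed.
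\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A closed Riemannian spin manifold whose parallel spinors span more than half
of the spinor bundle is a flat torus. Indeed, two parallel spinors
$\varphi,\psi$ define a parallel $1$-form
$Y\mapsto\re\langle Y\cdot\varphi,\psi\rangle$, and a dimension count shows
that these forms span the cotangent bundle \cite[Theorem~3]{AC}. Ammann and
Sprouse \cite{AS} found a quantitative counterpart, with small eigenvalues
in place of parallel spinors and nilmanifolds in place of tori.

In this note we show that the same dimension count leads to a short proof of
their theorem. Manifolds are closed and connected. We write
$\lambda_1(\na^*\na)\leq\lambda_2(\na^*\na)\leq\dots$ for the eigenvalues of
the connection Laplacian on the complex spinor bundle $\Si M$, repeated
according to multiplicity, and similarly for the square of the Dirac
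operator $\dirac$. Put $r=1$ if $n\leq3$ and $r=2^{[n/2]-1}+1$ if $n\geq4$.

\newcommand{\maintext}{For all $n$ and all $K,D>0$ there exists
$\ep=\ep(n,K,D)>0$ with the following property. If a Riemannian spin
manifold $(M^n,g,\chi)$ satisfies $|\sec|<K$, $\diam<D$ and
$\lambda_r(\na^*\na)<\ep$, then $M$ is diffeomorphic to a nilmanifold in
such a way that $\chi$ becomes the trivial spin structure.}

\begin{theorem}[{\cite[Theorem~1.1]{AS}}]\label{theo.main}
\maintext
\end{theorem}

Since $\dirac^2=\na^*\na+\scal/4$, the min-max principle gives the version
for the Dirac operator.

\begin{corollary}[{\cite[Corollary~1.2]{AS}}]
The conclusion also holds if the hypothesis on $\lambda_r(\na^*\na)$ is
replaced by $\scal>-\ep/2$ and $\lambda_r(\dirac^2)<\ep/2$.
\end{corollary}

Two examples indicate what a proof has to use.

\begin{examples}\
\begin{enumerate}
\item For $n\geq4$, the product of a Ricci-flat K3 surface and a flat
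$(n-4)$-torus with trivial spin structure has $r-1$ independent parallel
spinors, so $r$ is optimal \cite{AS}. They span exactly half of $\Si M$, and
Clifford multiplication by a vector tangent to the K3 factor maps this half
into its orthogonal complement. Our proof rests on the fact that a larger
subspace meets its image under each unit vector nontrivially.
\item Suppose that $M$ has an orthonormal frame $E$ with
$|\na E|\leq\eta$, and choose the spin structure to which $E$ lifts. The
spinors with constant coefficients show that $2^{[n/2]}$ eigenvalues of
$\na^*\na$ are $O(\eta^2)$. Thus Theorem~\ref{theo.main} implies that, under
bounds on curvature and diameter, a manifold with an almost parallel frame
is a nilmanifold. Every proof must therefore include or quote a result of
this kind. As in \cite{AS}, we quote Ghanaat's theorem \cite{Gh}.
\end{enumerate}
\end{examples}

The task is thus to pass from the spectrum to a frame that lifts to the spin
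structure. In \cite{AS} this takes four steps.
\begin{enumerate}
\item[(a)] The metric is smoothed to get a bound on $\na R$, and the change
of the spectrum is estimated.
\item[(b)] Moser iteration, following \cite{PS}, shows that the eigenspinors
are almost parallel and almost orthonormal.
\item[(c)] The stabilizers in $\Spin(n)$ of subspaces of the spinor module
are studied.
\item[(d)] A frame is obtained from closest points of two principal
subbundles, and is differentiated by the implicit function theorem.
\end{enumerate}
We replace (a) and (b) by a maximum principle argument for the given metric.
We replace (c) and (d) by the formula \eqref{eq.current} for the frame and a
choice of sign for its lift. Apart from Ghanaat's theorem and textbook
facts, we quote only the Li--Yau Harnack inequality for the scalar heat
equation. No lemma of \cite{AS} is used.

The ingredients have predecessors. For Killing spinors the dimension count
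is due to Alekseevsky and Cort\'es \cite{AC}, and Figueroa-O'Farrill and
Hustler \cite{FH} use it in supergravity. Gradient bounds for eigensections
that do not involve $\na R$ were proved, by refinements of Moser iteration,
by Aubry, Colbois, Ghanaat and Ruh \cite{ACGR} and by Ballmann, Br\"uning
and Carron \cite{BBC}; the first of these papers also contains the analogue
of Theorem~\ref{theo.main} for $1$-forms. Our substitute for the iteration
is Bernstein's classical method. That $d$ and $d^*$ of a heat flow are
controlled by the Weitzenb\"ock curvature alone is known from work of Bakry
\cite{Ba}, Elworthy and Li \cite{EL}, and Driver and Thalmaier \cite{DT}.
What we add is the application of such a bound to the spinor-valued $1$-form
$\na\psi$, and its combination with the dimension count.

The note is organized as follows. Section~\ref{sec.est} contains the
estimate for low eigenspinors. In Section~\ref{sec.frame} we construct the
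frame and its lift, and in Section~\ref{sec.proof} we deduce
Theorem~\ref{theo.main}. Appendix~\ref{app.heat} proves the inequality on
which Section~\ref{sec.est} is based, and Appendix~\ref{app.gh} states
Ghanaat's theorem.

\emph{The letter $C$ stands for constants depending only on $n$, $K$ and
$D$, and may change from line to line. A constant $C_t$ may also depend on
$t$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for low eigenspinors}\label{sec.est}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $(M^n,g,\chi)$ satisfies $|\sec|<K$ and $\diam<D$. On the
bundle $V=\Lambda^*T^*M\otimes\Si M$ of spinor-valued forms consider the
Dirac-type operator
\[
 \cD=d^\na+(d^\na)^*=\sum_{i=1}^n(e^i\wedge{}-\iota_{e_i})\na_{e_i},
\]
where $(e_i)$ is a local orthonormal frame. Each $e^i\wedge{}-\iota_{e_i}$
is an isometry of $V$. Together with the Weitzenb\"ock formula
\cite[II.8.2]{LM} this gives
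\begin{equation}\label{eq.weitz}
 |\cD S|^2\leq n|\na S|^2,\qquad
 \cD^2=\na^*\na+\cR,\qquad |\cR|\leq\kappa .
\end{equation}
Here $\kappa=\kappa(n,K)$, because $\cR$ is a universal linear expression in
the Riemann tensor.

We use $\cD$ for the following reason. If $\psi$ is a spinor field, then
$\na\psi=d^\na\psi$ is a section of $V$, and
\begin{equation}\label{eq.key}
 \cD(\na\psi)=R^{\Si M}\psi+\na^*\na\psi .
\end{equation}
The two terms are forms of degree $2$ and $0$, and the curvature is not
differentiated.

\begin{notation}
$L^p$-norms refer to the Riemannian measure divided by the volume of $M$. We
denote by $W_\ep\subset\Gamma(\Si M)$ the span of the eigenspinors of
$\na^*\na$ with eigenvalue less than $\ep$.
\end{notation}

\begin{lemma}\label{lem.interp}
For every smooth section $S$ of $V$ and every $t\in(0,1]$,
\[
 \|S\|_\infty\leq C\sqrt t\,\|\cD S\|_\infty+C_t\|S\|_2 .
\]
\end{lemma}

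The proof is given in Appendix~\ref{app.heat}.

\begin{theorem}\label{theo.est}
For every $\delta>0$ there is $\ep=\ep(n,K,D,\delta)>0$ such that all
$\psi\in W_\ep$ satisfy
\begin{equation}\label{eq.almost}
 \|\psi\|_\infty\leq2\min_M|\psi|,\qquad
 \|\na\psi\|_\infty\leq\delta\min_M|\psi| .
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\delta D\leq1/2$, $\ep\leq1$ and $W_\ep\neq0$. Put
\[
 A=\max\{\|\psi\|_\infty : \psi\in W_\ep,\ \|\psi\|_2=1\}\in[1,\infty).
\]
Let $\psi\in W_\ep$ with $\|\psi\|_2=1$. Then $\|\na\psi\|_2^2\leq\ep$.
Moreover $\na^*\na\psi$ lies in $W_\ep$ and has $L^2$-norm at most $1$, so
its supremum norm is at most $A$. By \eqref{eq.key} we get
$\|\cD\na\psi\|_\infty\leq CA$, and Lemma~\ref{lem.interp} gives
\[
 \|\na\psi\|_\infty\leq\bigl(C\sqrt t+C_t\sqrt\ep\,\bigr)A .
\]
Choose first $t$ and then $\ep$ so that the bracket is at most $\delta/2$.
The function $|\psi|$ takes the value $1$ somewhere, hence
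\[
 \bigl||\psi|-1\bigr|\leq\delta DA/2\leq A/4\qquad\text{on }M.
\]
Taking the maximum over $\psi$ yields $A\leq1+A/4$, that is, $A\leq4/3$.
Therefore $2/3\leq|\psi|\leq4/3$ and $|\na\psi|\leq2\delta/3$, which implies
\eqref{eq.almost}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Frames from almost parallel spinors}\label{sec.frame}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\chi:\Pspin(M)\to\PSO(M)$ be the spin structure and $\Si$ the spinor
module, so that $\Si M=\Pspin(M)\times_{\Spin(n)}\Si$. No curvature bound is
needed in this section.

\begin{proposition}\label{prop.frame}
There is $c=c(n)>0$ with the following property. Suppose that $\diam<D$ and
$c\,\delta D<1$. Let $W\subset\Gamma(\Si M)$ be a complex subspace with
$2\dim W>\rank\Si M$ whose elements satisfy \eqref{eq.almost}. Then $M$ has
a positively oriented orthonormal frame $E=(E_1,\dots,E_n)$ such that
\begin{enumerate}
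\item $|\na_YE_a|\leq c\,\delta|Y|$ for all $a$ and all $Y\in TM$,
\item $E$ lifts to a section of $\Pspin(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $c=\max(64n,c_1,c_2)$, where $c_1$ and $c_2$ are the dimensional
constants appearing below.

(1) Fix $p\in M$ and a positively oriented orthonormal basis
$e_1,\dots,e_n$ of $T_pM$. For each $a$, the linear map
\[
 W\oplus W\to\Si_pM,\qquad
 (\varphi,\psi)\mapsto e_a\cdot\varphi(p)-\psi(p)
\]
has a nonzero element $(\varphi_a,\psi_a)$ in its kernel, for dimension
reasons. Then $|\varphi_a(p)|=|\psi_a(p)|$. This number is not zero, since
otherwise both spinors would vanish identically by \eqref{eq.almost}. We
scale it to be $1$. By \eqref{eq.almost}, the spinors $\varphi_a,\psi_a$ are
then bounded by $2$, and their covariant derivatives by $\delta$. Define
vector fields $X_a$ on $M$ by
\begin{equation}\label{eq.current}
 g(X_a,Y)=\re\langle Y\cdot\varphi_a,\psi_a\rangle\qquad(Y\in TM).
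\end{equation}
At $p$ the right-hand side equals
$\re\langle Y\cdot\varphi_a,e_a\cdot\varphi_a\rangle=g(Y,e_a)$. Since
Clifford multiplication is parallel, we obtain
\[
 X_a(p)=e_a,\qquad |X_a|\leq4,\qquad |\na_YX_a|\leq4\delta|Y| .
\]
So the Gram matrix $G_{ab}=g(X_a,X_b)$ satisfies $G(p)=\Id$ and
$|dG_{ab}|\leq32\delta$. It follows that $G$ lies everywhere in the compact
set of symmetric matrices with operator norm $\|G-\Id\|\leq1/2$. The map
$G\mapsto G^{-1/2}$ is smooth near this set. Hence
\[
 E_a=\sum_b(G^{-1/2})_{ab}\,X_b
\]
is an orthonormal frame with $|\na_YE_a|\leq c_1\delta|Y|$. It is positively
oriented at $p$, and therefore everywhere.

(2) The spin frames above $E$ form a double covering
$Q=\chi^{-1}(E(M))$ of $M$, with deck transformation $q\mapsto-q$. We give
$Q$ the pulled-back metric. Choose $\psi\in W$ with $|\psi(p)|=1$ and write
$\psi=[q,u(q)]$ with $u:Q\to\Si$. As $-1\in\Spin(n)$ acts on $\Si$ by
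$-\Id$, we have $u(-q)=-u(q)$. The formula for the spinor connection
\cite[II.4.14]{LM},
\[
 \na_Y\psi=[q,du(Y)]
   +\frac14\sum_{a,b}g(\na_YE_a,E_b)\,E_a\cdot E_b\cdot\psi ,
\]
together with (1) and \eqref{eq.almost} gives $|du(Y)|\leq c_2\delta|Y|$.

Fix $q_0\in Q$ over $p$ and put $f(q)=\re\langle u(q),u(q_0)\rangle$. For
$x\in M$, lift a minimizing geodesic from $p$ to $x$, starting at $q_0$. Its
endpoint $q$ satisfies
\[
 |u(q)-u(q_0)|\leq c_2\delta D<1=|u(q_0)| ,
\]
so that $f(q)>0>f(-q)$. Thus the open set $\{f>0\}\subset Q$ contains
exactly one point of each fiber. It is the desired lift.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{theo.main}}\label{sec.proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The bundle of all positively oriented bases of $TM$ deformation retracts
onto $\PSO(M)$. A spin structure therefore extends to a double covering of
this larger bundle, and in this form it does not refer to a metric. Whether
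a global frame lifts to the covering depends only on the homotopy class of
the frame.

\begin{definition}
A \emph{nilmanifold} is a quotient $\Gamma\backslash N$ of a simply
connected nilpotent Lie group by a cocompact lattice. A positively oriented
left-invariant frame of $N$ descends to $\Gamma\backslash N$. A spin
structure is \emph{trivial} if this frame lifts to it. Equivalently, it is
the product $(\Gamma\backslash N)\times\Spin(n)$ over the trivialization of
the frame bundle given by this frame.
\end{definition}

\begin{mainagain}
\maintext
\end{mainagain}

\begin{proof}
Let $\eta$ be the constant of Theorem~\ref{theo.gh} and $c$ that of
Proposition~\ref{prop.frame}. Choose $\delta>0$ with $c\,\delta\leq\eta$ and
$c\,\delta D<1$, and take $\ep$ from Theorem~\ref{theo.est}.

By hypothesis $\dim W_\ep\geq r$. We claim that
$2\dim W_\ep>2^{[n/2]}=\rank\Si M$. This is clear unless $n=2$ or $3$. In
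these dimensions $\Spin(n)$ acts on $\Si=\mathbb C^2$ through
$\mathrm{SU}(2)$, and so commutes with the antilinear map
$J(z,w)=(-\bar w,\bar z)$. Thus $J$ defines a parallel endomorphism of
$\Si M$, which preserves the eigenspaces of $\na^*\na$. For $\psi\neq0$ the
spinors $\psi$ and $J\psi$ are linearly independent over $\mathbb C$. Hence
$\dim W_\ep\geq2$, and the claim follows.

Proposition~\ref{prop.frame}, applied to $W_\ep$, gives an orthonormal frame
$E$ that satisfies $|\na_YE_a|\leq\eta|Y|$ and lifts to $\chi$. By
Theorem~\ref{theo.gh} we can identify $M$ with a nilmanifold that has a
left-invariant frame $F$ with $|F_a-E_a|<1/n$ for all $a$. The matrix of
$F-E$ in the basis $E$ has norm less than $1$, so $E+s(F-E)$,
$0\leq s\leq1$, is a homotopy of frames. Therefore $F$ lifts as well, and
$\chi$ is trivial.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The heat flow estimate}\label{app.heat}
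%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Delta=d^*d$ be the Laplacian on functions. We use the parabolic
Harnack inequality in the following form.

\begin{theorem}[{Li--Yau \cite[Section~2]{LY}}]
For $t>0$ there is $H_t=H_t(n,K,D)$ such that, on every closed $M^n$ with
$\Ric\geq-(n-1)K$ and $\diam<D$, every nonnegative solution $w$ of
$(\partial_t+\Delta)w=0$ on $M\times(0,\infty)$ satisfies
$w(x,t)\leq H_t\,w(y,2t)$ for all $x,y\in M$.
\end{theorem}

The heat flow preserves integrals, so averaging over $y$ gives
\begin{equation}\label{eq.ly}
 e^{-t\Delta}f\leq H_t\|f\|_1\qquad\text{for smooth }f\geq0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem.interp}]
For a smooth section $U$ of $V$ write $U_t=e^{-t\cD^2}U$. By
\eqref{eq.weitz},
\[
 (\partial_t+\Delta)|U_t|^2
 =-2\re\langle\cR U_t,U_t\rangle-2|\na U_t|^2
 \leq2\kappa|U_t|^2-\frac2n|\cD U_t|^2 .
\]
Since $\cD U_t=(\cD U)_t$, the same inequality applies to $\cD U$ and gives
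$(\partial_t+\Delta)|\cD U_t|^2\leq2\kappa|\cD U_t|^2$. Hence the function
$h=|U_t|^2+\frac{2t}n|\cD U_t|^2$ satisfies
$(\partial_t+\Delta)h\leq2\kappa h$, and the maximum principle yields
\[
 |U_t|^2+\frac{2t}n|\cD U_t|^2\leq e^{2\kappa t}\,e^{-t\Delta}\bigl(|U|^2\bigr).
\]
We bound $e^{-t\Delta}(|U|^2)$ once by \eqref{eq.ly} and once by
$\|U\|_\infty^2$. For $0<t\leq1$ this gives
\[
 \|U_t\|_\infty\leq e^\kappa\sqrt{H_t}\,\|U\|_2,\qquad
 \|\cD U_t\|_\infty\leq e^\kappa\sqrt{\frac n{2t}}\;\|U\|_\infty .
\]
Now write
\[
 S=S_t+\int_0^t\cD\bigl((\cD S)_s\bigr)\,ds ,
\]
and apply the first bound to $U=S$ and the second to $U=\cD S$. The result is
\[
 \|S\|_\infty\leq e^\kappa\sqrt{H_t}\,\|S\|_2
   +e^\kappa\sqrt{2nt}\;\|\cD S\|_\infty .\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Manifolds with almost parallel frames}\label{app.gh}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Ghanaat's theorem belongs to the theory of almost flat manifolds and
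involves neither spinors nor eigenvalues. It deforms a coframe $\omega$ for
which $\|d\omega\|_\infty\diam M$ is small into a nearby Maurer--Cartan form
of a nilpotent Lie group. If $\omega$ is dual to an orthonormal frame $E$,
then $d\omega$ is controlled by $\na E$. We quote, without proof, only the
qualitative special case that is also applied in \cite[Section~7]{AS}.

\begin{theorem}[Ghanaat \cite{Gh}]\label{theo.gh}
There is $\eta=\eta(n,K,D)>0$ with the following property. Let $(M^n,g)$ be
closed, with $|\sec|<K$ and $\diam<D$, and let $E$ be a global orthonormal
frame with $|\na_YE_a|\leq\eta|Y|$ for all $a$ and $Y$. Then there are a
diffeomorphism of $M$ with a nilmanifold $\Gamma\backslash N$ and a frame
$F$ on $M$, induced by a left-invariant frame of $N$, such that
$|F_a-E_a|<1/n$ everywhere and for all $a$.
\end{theorem}

\end{document}
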